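\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\0}{\mathbf 0}
\newcommand{\PP}{\mathbf P^\bullet}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title{Hypersurface Singularities with Constant Vanishing Cycles\footnote{AMS subject classifications 32S25, 32S35, 32S55, 13D03.
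\newline keywords: Milnor fiber, vanishing cycles, equisingularity, Bobadilla's conjecture, microlocal $V$-filtration, complete intersection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a complex analytic function whose Milnor fibers have constant cohomology along the critical locus, which may have any dimension. We prove that the critical locus is smooth, and that $f$ is a $\mu$-constant family of isolated singularities, whenever $f$ has multiplicity at least three along the critical locus, whenever the critical locus is a complete intersection, and whenever it has dimension at most two or codimension at most four. In particular, this higher-dimensional form of Bobadilla's conjecture holds for all functions of at most seven variables.
\end{abstract}

\section{Introduction and Previous Results}\label{sec:intro}

Let $f:(\U,\0)\to(\C,0)$ be a non-constant analytic function on a neighborhood of the origin in $\C^{n+1}$, with a critical point at $\0$. We write $\Sigma$ for the critical locus, with its reduced structure, and put $s:=\dim_\0\Sigma$ and $c:=n+1-s$. We assume that $s\geqslant 1$. The neighborhood $\U$ will be shrunk freely; in particular, $\Sigma\subseteq V(f)$.

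The Milnor fibers $F_{f,p}$, for $p\in\Sigma$, are recorded by the perverse sheaf of vanishing cycles
\[
\PP:=\phi_f[-1]\Q^\bullet_\U[n+1],\qquad H^k(\PP)_p\cong\widetilde H^{n+k}(F_{f,p};\Q).
\]
Call $f$ {\bf cohomologically constant} if the cohomology sheaves of $\PP$ are locally constant on $\Sigma$. Then $\Sigma$ is irreducible (Lemma~\ref{lem:top}). We let $\mu^\circ$ be the Milnor number of $f$ on a normal slice at a generic point of $\Sigma$. We let $r$ be the rank of the Hessian of $f$ at such a point, and $r_0$ its rank at $\0$.

As in \cite{LM}, the {\bf trivial case} is the case in which $\Sigma$ is smooth and the restrictions of $f$ to normal slices of $\Sigma$ have constant Milnor number. In the trivial case, $f$ is cohomologically constant. The starting point for the converse is a result of L\^e and Massey \cite[Corollary 3.3]{LM}.

\begin{thm}\label{thm:LM}
Choose generic coordinates. If the $s$-dimensional relative polar variety of $f$ is non-empty at $\0$, then the rank of $\widetilde H^{n-s}(F_{f,\0})$ is strictly smaller than the L\^e number $\lambda^s$.
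\end{thm}

\begin{rem}\label{rem:smooth}
If $\Sigma$ is smooth, then $\lambda^s=\mu^\circ$. If $f$ is also cohomologically constant, Theorem~\ref{thm:LM} shows that the polar variety is empty, and so we are in the trivial case. Massey \cite{Mcontrol} has since weakened the constancy hypothesis considerably, still for smooth $\Sigma$.

In general, however, $\lambda^s$ is $\mu^\circ$ times the multiplicity of $\Sigma$. Thus Theorem~\ref{thm:LM} does not exclude a cohomologically constant function with singular critical locus.
\end{rem}

For curves, this is the subject of a conjecture of Fern\'andez de Bobadilla \cite{B1,B2}, which arose from L\^e's conjecture on surfaces whose link is a sphere.

\begin{conj}\label{conj:B}
If $s=1$ and $f$ is cohomologically constant, then $\Sigma$ is smooth.
\end{conj}

Conjecture~\ref{conj:B} was studied by Massey \cite{Mbeta}, and special cases were proved by Hepler and Massey \cite{HM} and by Siersma \cite{Si}. A result from a different direction turns out to bear on it. Schnell and Yang \cite{SY} attach to a hypersurface its {\it center of minimal exponent}, and prove:

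\begin{thm}\label{thm:SY}
Each connected component of the center of minimal exponent is reduced and normal, and has rational singularities.
\end{thm}

When $f$ is cohomologically constant, this center is $\Sigma$; see Proposition~\ref{prop:low}. A normal curve is smooth, so the case $s=1$ is a consequence of their work. For $s\geqslant2$, normality is far from enough. There are many normal varieties with rational singularities which are rational homology manifolds, and even topological manifolds. Can one of them be the critical locus of a cohomologically constant function? We know of no earlier result on this question. We prove:

\bigskip

\noindent{\bf Main Theorem}. {\it Suppose that $f$ is cohomologically constant. Then $\Sigma$ is normal and Gorenstein, with rational singularities. Moreover, each of the following conditions implies that we are in the trivial case:

\smallskip
\noindent a) $\Sigma$ is a complete intersection;

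\smallskip
\noindent b) $r-r_0\leqslant 3$;

\smallskip
\noindent c) $\mu^\circ=1$;

\smallskip
\noindent d) $s\leqslant2$ or $c\leqslant4$.

\smallskip
In particular, if $f$ has multiplicity at least $3$ along $\Sigma$, or if $n+1\leqslant7$, then $f$ is cohomologically constant if and only if we are in the trivial case.}

\bigskip

\begin{rem}
Condition b) puts no restriction on $s$, on $c$, or on the singularities of $\Sigma$, and it allows every transversal singularity of multiplicity at least $3$. We have not been able to remove the conditions altogether. The case which remains concerns transversal double points whose Hessian drops in rank by at least $4$; it is described in Section~\ref{sec:cqc}.
\end{rem}

The proof uses Saito's microlocal $V$-filtration, which degenerates the ring of functions on $\U$ to the Hodge-graded pieces of $\PP$. The first steps of this filtration give a thickening of $\Sigma$ which is built from free $\cO_\Sigma$-modules. In case b), a homological argument in the spirit of Briggs \cite{Br} then shows that $\Sigma$ is a complete intersection. For a complete intersection, we use all of the steps to show that the Hodge filtration on local cohomology along $\Sigma$ would be the filtration by order of pole. This forces $\Sigma$ to be smooth.

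As corollaries, we rule out a large class of constant sheaves as sheaves of vanishing cycles, and we show that the trivial case is a topological notion under any of the conditions above. The last section contains examples which show that the hypothesis of constancy cannot be weakened in the obvious ways.

\section{The Microlocal Filtration}\label{sec:micro}

Let $\cO$ and $\cD$ be the sheaves of analytic functions and differential operators on $\U$. We also write $\cO$ for the stalk at $\0$, and $\m$ for its maximal ideal. Let $I$ be the ideal of $\Sigma$.

We recall the construction of \cite{Smicro}. Put $\cB:=\cO[\tau,\tau^{-1}]$ and $F_p:=\bigoplus_{j\leqslant p}\cO\tau^j$. Vector fields $\xi$ and an operator $t$ act on $\cB$ by
\[
\xi\cdot h\tau^j=\xi(h)\tau^j-\xi(f)h\tau^{j+1},\qquad t\cdot h\tau^j=fh\tau^j-jh\tau^{j-1}.
\]
There is an exhaustive, decreasing filtration $V^\beta$ of $\cB$ by $\cD$-submodules, with jumps in $\frac1N\Z$ for some $N$. Let $M_\beta:=V^\beta/V^{>\beta}$, with the filtration induced by $F$. We use the following facts from \cite{Smicro,SMHP,SMHM}.

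\medskip
\noindent (V1) We have $\tau V^\beta=V^{\beta-1}$. The operator $\tau t$ is $\cD$-linear and preserves $V$, and $\tau t-\beta$ is nilpotent on $M_\beta$. Hence, by taking generalized eigenspaces,
\begin{equation}\label{eq:split}
V^\beta/V^{\beta'}\cong\bigoplus_{\beta\leqslant\gamma<\beta'}M_\gamma .
\end{equation}

\noindent (V2) Up to shifts of $F$, the sum of the $M_\beta$ for $0\leqslant\beta<1$ underlies the mixed Hodge module on $\PP$. The summand $M_\beta$ corresponds to the monodromy eigenvalue $e^{-2\pi i\beta}$. In particular, $F$ is a good filtration on each $M_\beta$.

\medskip
\noindent (V3) Since this Hodge module is supported on $\Sigma$, we have $I\cdot F_pM_\beta\subseteq F_{p-1}M_\beta$; see \cite[Lemma 3.2.6]{SMHP}.

\medskip
Let $V^\beta\cO$ be the ideal formed by the coefficients of $\tau^0$ in the elements of $F_0\cap V^\beta$. By (V1),
\begin{equation}\label{eq:gr}
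\Gr^F_pM_\beta=\Gr_V^{\beta+p}\cO,
\end{equation}
and the symbol of a vector field $\xi$ acts on the right side as multiplication by $-\xi(f)$. By (V3), $I\cdot V^\beta\cO\subseteq V^{>\beta}\cO$.

Let $\alpha$ be the largest number such that $V^\alpha\cO=\cO$ at $\0$; this is the minimal exponent. If $1\in V^a$, then $F_{-1}\subseteq V^{a+1}$, and so $1\in V^{\min(\alpha,a+1)}$. It follows that $1\in V^\alpha$, and therefore
\begin{equation}\label{eq:FV}
F_p\subseteq V^{\alpha-p}\quad\text{for all }p.
\end{equation}

For the rest of this section, $f$ is cohomologically constant. Let $\cH$ be the $c$-th algebraic local cohomology sheaf of $\cO$ along $\Sigma$. Let $\cH_k\subseteq\cH$ be the annihilator of $I^{k+1}$, with $\cH_k=0$ for $k<0$.

\begin{lem}\label{lem:top}
The space $\Sigma$ is a locally irreducible rational homology manifold, and $\PP\cong\Q_\Sigma[s]^{\mu^\circ}$. The $\cD$-module $\cH$ is simple, and $M_\beta\cong\cH\otimes H_\beta$ for a finite-dimensional vector space $H_\beta$. In particular, $\cB/V^{>\beta}$ has no non-zero section supported at $\0$.
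\end{lem}

\begin{proof}
At a generic point of a $d$-dimensional component of $\Sigma$, the stalk of $\PP$ is non-zero and lies in degree $-d$. So $\Sigma$ has pure dimension $s$, and $\PP\cong\Q_\Sigma[s]^{\mu^\circ}$. As $\PP$ is self-dual, $\Sigma$ is a rational homology manifold. It is therefore locally irreducible, and $\Q_\Sigma[s]$ is its intersection complex, which is simple and corresponds to $\cH$. The remaining claims follow from (V2).
\end{proof}

Over the smooth part of $\Sigma$, the module $M_\beta$ is the direct image of a summand $\VV_\beta=\cO_\Sigma\otimes H_\beta$ of a variation of mixed Hodge structure. Choose coordinates $(y,z)$ with $\Sigma=V(y)$, and view functions on $\Sigma$ as functions of $z$. With a suitable increasing indexing of the Hodge bundles, we have
\begin{equation}\label{eq:local}
F_pM_\beta=\sum_j\cH_{p-j}\cdot F_j\VV_\beta .
\end{equation}

The normality and rationality in the next proposition are Theorem~\ref{thm:SY} in our setting, and the argument is modeled on that of \cite{SY}. We give it because we need the freeness statement.

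\begin{prop}\label{prop:low}
The space $\Sigma$ is normal and Gorenstein, with rational singularities. We have $V^{>\alpha}\cO=I$, and $\Gr_V^\beta\cO$ is a free $\cO_\Sigma$-module for $\alpha\leqslant\beta<\alpha+1$.
\end{prop}

\begin{proof}
Let $\pi:\widetilde\Sigma\to\Sigma$ be a resolution, and put $\Omega:=\pi_*\omega_{\widetilde\Sigma}$. This is a torsion-free module of rank one over the normalization of $\Sigma$.

By Lemma~\ref{lem:top}, each weight-graded piece of the Hodge module on $\PP$ is the intermediate extension of a polarizable variation with trivial monodromy. Such a variation extends to $\widetilde\Sigma$. It is constant on the fibers of $\pi$, which are compact and connected, by the rigidity theorem \cite{Sch}. Consequently:

\smallskip
\noindent $(*)$ The Hodge filtration of each $\Gr^W_w\VV_\beta$ is given by an analytic map from the normalization of $\Sigma$ to a flag variety.
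\smallskip

By Saito's formula \cite{SKol}, the first non-zero step of $F$ on $\Gr^W_wM_\beta$ is $\pi_*(\omega_{\widetilde\Sigma}\otimes\mathcal E)$, where $\mathcal E$ is the first non-zero Hodge bundle of $\Gr_w^W\VV_\beta$. (The formula holds on each eigenspace of the monodromy. Indeed, it computes the first step of the direct image from $\widetilde\Sigma$; being torsion-free, this step lies in the summand with strict support $\Sigma$.) By $(*)$, this sheaf is a direct sum of copies of $\Omega$ near $\0$.

For $\beta<\alpha+1$, we have $F_{-1}M_\beta=0$ by \eqref{eq:FV}. Hence $\Gr_V^\beta\cO=F_0M_\beta$ is an iterated extension of copies of $\Omega$, and it is killed by $I$.

Now $\Gr_V^\alpha\cO=\cO/V^{>\alpha}\cO$ is non-zero and cyclic. Its quotient $\Omega$ is thus cyclic, and so $\Omega\cong\cO_\Sigma$ and $V^{>\alpha}\cO=I$. Since the normalization acts on $\Omega$, the space $\Sigma$ is normal. Since $\Omega$ is reflexive, it equals $\omega_\Sigma$. Thus $\Sigma$ has canonical singularities of index one, and these are rational and Gorenstein \cite{El}. Finally, an $\cO_\Sigma$-module which is an iterated extension of copies of $\cO_\Sigma$ is free.
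\end{proof}

The next lemma says that the first unit interval of the filtration sees every normal direction in which the Hessian degenerates.

\begin{lem}\label{lem:hess}
The module $I/V^{\alpha+1}\cO$ requires at least $c-r$ generators at $\0$.
\end{lem}

\begin{proof}
Let $h$ be a local section of $V^{\alpha+1}\cO\subseteq I$. By \eqref{eq:FV}, $h\tau\in V^\alpha$; let $e_h\in F_1M_\alpha$ be its class. Let $e$ be the class of $1$, so that $F_0M_\alpha=\cO_\Sigma e$. By (V3), there is a linear map $Y:I/I^2\to\cO_\Sigma$ with $ke_h=Y(k)e$. For any vector field $\xi$, we have $\xi\cdot1=-\xi(f)\tau$, and $he=0$. Therefore
\[
Y(\xi(f))\,e=\xi(f)e_h=-h\,(\xi\cdot e)=\xi(h)\,e .
\]
At a smooth point $p$ of $\Sigma$, the map $Y$ is differentiation along some tangent vector $\eta$ of $\U$. The equality then reads $d_ph=\operatorname{Hess}_pf(\eta,\cdot)$. So the differentials of sections of $V^{\alpha+1}\cO$ span at most $r$ dimensions of the $c$-dimensional conormal space at $p$. Thus $I/V^{\alpha+1}\cO$ needs at least $c-r$ generators at $p$, and hence at $\0$.
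\end{proof}

\begin{lem}\label{lem:cofinal}
For every $a$, the ideal $V^\gamma\cO$ lies in the symbolic power $I^{(a)}$ when $\gamma\gg0$.
\end{lem}

\begin{proof}
Let $S$ be the completion of the localization of $\cO$ at the prime $I$. It is a regular local ring of dimension $c$. By \eqref{eq:gr} and \eqref{eq:local}, the $\cO_\Sigma$-module $\Gr_V^{\alpha+p}\cO$ has rank at least $\binom{p+c-1}{c-1}$. So the colength of $(V^\gamma\cO)S$ grows at least like $\gamma^c$.

On the other hand, $V^\gamma\cO$ contains $I^k$ for some $k=O(\gamma)$. If a non-zero element of $S$ belonged to all of the ideals $(V^\gamma\cO)S$, their colengths would be $O(\gamma^{c-1})$. Their intersection is therefore zero. Chevalley's lemma gives $(V^\gamma\cO)S\subseteq I^aS$ for $\gamma\gg0$.
\end{proof}

\section{Free Thickenings}\label{sec:free}

This section is purely algebraic. Let $I$ be any non-zero proper ideal of the local ring $\cO$, of height $c$, and put $R:=\cO/I$. Suppose that we are given ideals
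\[
I=\fb_1\supseteq\fb_2\supseteq\dots\supseteq\fb_L=\fb
\]
such that each $\fb_i/\fb_{i+1}$ is killed by $I$ and is free over $R$. We call $B:=\cO/\fb$ a {\bf free thickening} of $R$. The example to keep in mind is $\fb=V^{\alpha+1}\cO$.

\begin{prop}\label{prop:free}
i) If $g\in I$ and $g\notin\fb+\m I$, then $R$ has finite projective dimension over $\cO/(g)$.

\noindent ii) If $R$ is Gorenstein and $I/\fb$ requires at least $c-2$ generators, then $I$ is generated by a regular sequence.
\end{prop}

For $L=2$, this goes back to Vasconcelos' work on free summands of $I/I^2$ \cite{Va}. In general, the conormal module $I/(I^2+\fb)$ need not be free. What replaces freeness is the following lemma, in which $\LL$ denotes the cotangent complex.

\begin{lem}\label{lem:perfect}
There are a perfect complex $C$ of $R$-modules, with $H_i(C)=0$ for $i\leqslant0$, and a morphism $\LL_{R/\cO}\to C$ which induces the quotient map $I/I^2\to I/(I^2+\fb)$ on $H_1$.
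\end{lem}

\begin{proof}
Put $\fb_i:=\fb$ for $i>L$. Filter $B$ by setting $W^w:=B$ for $w\leqslant0$, and $W^w:=\fb_i/\fb$ for $2^{i-2}<w\leqslant2^{i-1}$. Since $I\fb_i\subseteq\fb_{i+1}$, we have $W^wW^{w'}\subseteq W^{w+w'}$. The associated graded ring $G$ has $G^0=R$, and each $G^w$ is a finite free $R$-module.

We first show that each graded component $\LL^w_{R/G}$ is perfect, and is zero for $w\leqslant0$. Build a semifree resolution of $R$ over $G$ by induction on the weight. Suppose that finitely many variables of weights $1,\dots,w-1$ have been adjoined, and that the parts of these weights are acyclic. The part of weight $w$ is then a bounded complex of finite free $R$-modules. Adjoin a shifted copy of a basis of it as new variables of weight $w$, so as to form the cone on its identity map. These finitely many variables span $\LL^w_{R/G}$.

Now let $\widetilde B:=\bigoplus_{w\in\Z}W^wu^{-w}$ be the Rees algebra. It surjects onto $R[u]$; let $\widetilde\LL$ be the graded cotangent complex of this surjection. Both rings are flat over $\C[u]$. Base change to $u=0$ shows that the cone of $u:\widetilde\LL^{w+1}\to\widetilde\LL^w$ is $\LL^w_{R/G}$. Inverting $u$ then shows that $\widetilde\LL^1\simeq\LL_{R/B}$.

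Choose $k$ with $W^{k+1}=0$, and let $C$ be the cone of $u^k:\widetilde\LL^{k+1}\to\widetilde\LL^1$. It is an iterated extension of $\LL^1_{R/G},\dots,\LL^k_{R/G}$, so it is perfect. The homology of $\widetilde\LL$ vanishes in degrees $\leqslant0$, and $H_1(\widetilde\LL^{k+1})$ is a quotient of $W^{k+1}=0$. Hence $H_1(C)=H_1(\LL_{R/B})=I/(I^2+\fb)$. The composite $\LL_{R/\cO}\to\LL_{R/B}\to C$ is the desired morphism.
\end{proof}

The idea that a map from the cotangent complex to a perfect complex restricts the equations of $R$ is due to Briggs \cite{Br} and to Briggs and Iyengar \cite{BI}. Its link with projective dimension over hypersurfaces appears in \cite[Theorem 3.1]{BGP}. We give a direct proof of the version that we need.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
i) Let $A$ be a semifree commutative dg algebra resolution of $R$ over $\cO$. We take its variables in positive degrees, and include a variable $\epsilon$ of degree $1$ with $d\epsilon=g$. The complex $C$ of Lemma~\ref{lem:perfect} lifts to a semifree dg $A$-module with a finite basis. The morphism in that lemma lifts to an $\cO$-linear derivation from $A$ to this module which commutes with $d$.

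Reduce modulo $\m$. We obtain a dg algebra $K$ with $K_0=\C$ and $d\epsilon=0$, a finite semifree $K$-module $E$, and a derivation $\theta:K\to E$ commuting with $d$. Let $K_+$ be the part of positive degree, and write $\overline M:=M/K_+M$ for any $K$-module $M$. The class of $\theta(\epsilon)$ in $H_1(\overline E)=I/(\fb+\m I)$ is that of $g$, and so is non-zero. Choose a linear form $\ell$ on $\overline E$, supported in degree $1$ and vanishing on boundaries, with $\ell(\theta(\epsilon))=1$.

The homology $H(K)=\operatorname{Tor}^\cO(R,\C)$ vanishes above degree $e:=n+1$. So $\mathfrak j:=K_{>e}+dK_{e+1}$ is an acyclic dg ideal.

Let $\Lambda:=\C[v,v^{-1}]$, with $v$ of degree $-2$. By a {\it finite module}, we mean a dg $K\otimes\Lambda$-module $M$ with a finite basis $m_1,m_2,\dots$ such that $dm_i=\sum_{j<i}a_{ij}m_j$. The operator $D:=d+v\epsilon$ has square zero. Let $T(M)$ be the homology of $D$ on the completion of $M$ with respect to the degree in $K$.

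On $\mathfrak jM$, the operator $D$ is the differential of $\mathfrak j$ plus terms which do not lower the degree in $K$. If $h$ is a contraction of $\mathfrak j$, then $Dh+hD$ is therefore invertible on the completion, by a geometric series. Thus
\[
T(M)=H(M/\mathfrak jM,\,D).
\]

\noindent{\it Claim. For each finite module $M$, there is a morphism of finite modules $M'\to M$ which is surjective on $T$ and which induces zero on $H(\overline{M'})\to H(\overline M)$.}

\smallskip
Define a $\Lambda$-linear map $\nabla:M\to E\otimes_KM$ by $\nabla(\sum a_im_i):=\sum\theta(a_i)\otimes m_i$. Put $\gamma:=D\nabla-\nabla D$. The Leibniz rule shows that $\gamma$ is $K$-linear, of degree $-1$. It anticommutes with $D$ and with $\epsilon$, and hence with $d$. As $\nabla$ extends to the completions, $\gamma$ induces zero on $T$. On the other hand,
\[
\gamma(m_i)=-v\,\theta(\epsilon)\otimes m_i-\sum_{j<i}\theta(a_{ij})\otimes m_j .
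\]
So $(\ell\otimes1)\overline\gamma$ is a triangular endomorphism of $\overline M$ with diagonal entries $-v$. It is invertible, and therefore $\overline\gamma$ is injective on homology. Let $M'\to M$ be the homotopy fiber of $\gamma$. It is a finite module, and the two long exact sequences prove the claim.

\smallskip
Apply the claim repeatedly, starting from $M_0:=K\otimes\Lambda$, to obtain $M_{e+1}\to\dots\to M_0$. The composite is surjective on $T$. Filter each $M_i/\mathfrak jM_i$ by the powers of $K_+$; the $(e+1)$-st step is zero. The graded pieces are tensor products of $\overline{M_i}$ with complexes of vector spaces that do not depend on $i$. So each map is zero on the homology of the graded pieces, and it moves every homology class one step down the filtration. Hence the composite is zero on $T$, and $T(M_0)=0$.

Finally, $\cO/(g)$ is quasi-isomorphic to $\cO[\epsilon]$. Thus $\operatorname{Tor}^{\cO/(g)}(R,\C)$ is the homology of $K\otimes^{\mathbf L}_{\C[\epsilon]}\C$, which is computed by $(K/\mathfrak j)\otimes(\Lambda/v\C[v])$ with differential $D$. In large degrees, this complex agrees with $M_0/\mathfrak jM_0$. So the Tor groups vanish in large degrees, which proves i).

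\medskip
ii) We may assume that $c\geqslant2$. Let $g_1,\dots,g_{c-2}$ be generic linear combinations of generators of $I$. They form a regular sequence and are linearly independent in $I/(\fb+\m I)$. By i), $R$ has finite projective dimension over $\cO/(g)$ for every non-zero $g$ in their $\C$-span. By Avramov's criterion (\cite{Av}, \cite[Theorem 2.5]{AB}), $R$ then has finite projective dimension over $\cO':=\cO/(g_1,\dots,g_{c-2})$.

This projective dimension is $2$, by the Auslander--Buchsbaum formula. The module $\operatorname{Ext}^2_{\cO'}(R,\cO')=\omega_R$ is cyclic. So the minimal resolution of $R$ over $\cO'$ has ranks $1,2,1$, and $I$ has $c$ generators.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We return to the notation of Section~\ref{sec:micro}. Two further propositions are needed. The first treats complete intersections. Its proof uses an opposite filtration, a device familiar from the theory of Brieskorn lattices \cite{SBr}.

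\begin{prop}\label{prop:ci}
If $f$ is cohomologically constant and $\Sigma$ is a complete intersection, then $\Sigma$ is smooth.
\end{prop}

\begin{proof}
Suppose not. Choose a Whitney stratification, satisfying Thom's $a_f$ condition, in which $V(f)$, $\Sigma$ and the singular locus of $\Sigma$ are unions of strata. Take a normal slice to a stratum of maximal dimension in the singular locus of $\Sigma$. The restriction of $f$ to this slice is cohomologically constant. Its critical locus is the slice of $\Sigma$, which is a reduced complete intersection with an isolated singular point. So we may assume that $\Sigma^*:=\Sigma-\{\0\}$ is smooth. As $\Sigma$ is normal and singular, $s\geqslant2$. Write $I=(g_1,\dots,g_c)$.

\medskip
\noindent{\it Step 1. A complement to the Hodge filtration over $\Sigma^*$.}

Choose a linear projection to $\C^s$ which is finite on $\Sigma$. By direct image, we regard sheaves supported on $\Sigma$ as $\cO_{\C^s}$-modules. The sheaf $\cH_k/\cH_{k-1}$ is free over $\cO_\Sigma$, on the classes of the fractions $1/(g_1^{\nu_1+1}\cdots g_c^{\nu_c+1})$ with $|\nu|=k$. Also, $\cO_\Sigma$ is free over $\cO_{\C^s}$. Hence there are $\cO_{\C^s}$-submodules $\cC_k$ with
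\[
\cH=\cH_k\oplus\cC_k .
\]

Fix $\gamma$. By $(*)$, the Hodge filtration on each $\Gr^W_w\VV_\gamma$ extends across $\0$. Choose a grading which splits it at $\0$, and lift these gradings to a grading $H_\gamma=\bigoplus_jH^j_\gamma$ by splitting the constant filtration $W$. After shrinking $\U$, the bundle $F_j\VV_\gamma$ is complementary to $\cO_\Sigma\otimes H_\gamma^{>j}$ at every point of $\Sigma^*$. So there is an analytic matrix $u$ on $\Sigma^*$ which sends each $x\in H^j_\gamma$ to a section of $F_j\VV_\gamma$ congruent to $x$ modulo $\cO_\Sigma\otimes H_\gamma^{>j}$. Locally on $\Sigma^*$, formula \eqref{eq:local} becomes
\begin{equation}\label{eq:tri}
F_pM_\gamma=\bigoplus_j\cH_{p-j}\cdot u(H^j_\gamma).
\end{equation}
Therefore the filtration $\cH\otimes H_\gamma^{\geqslant j}$ induces on $F_pM_\gamma$ the graded pieces $\cH_{p-j}\otimes H^j_\gamma$. It follows that $\bigoplus_j\cC_{p-j}\otimes H^j_\gamma$ is a complement to $F_pM_\gamma$ in $M_\gamma$, away from the origin.

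\medskip
\noindent{\it Step 2. A section $m$ of $M_\beta$ which lies in $F_pM_\beta$ over $\Sigma^*$ also lies in $F_pM_\beta$ at $\0$.}

By \eqref{eq:FV} and (V3), we can choose $a$ and $b$ so large that
\[
\mathcal N:=I^aF_p+F_{p-b}\ \subseteq\ V^{>\beta}.
\]
We claim that $F_p\cap V^{\beta'}\subseteq\mathcal N$ for $\beta'\gg0$. We prove this for all $p$, $a$, $b$, by induction on $b$; the case $b=0$ is clear. Let $\beta''$ work for $p-1$, $a$, $b-1$. Choose $a'\geqslant a$ with $I^{a'}\tau^p\subseteq V^{\beta''}$. Since $I$ is a complete intersection, $I^{(a')}=I^{a'}$. So Lemma~\ref{lem:cofinal} gives $\beta'\geqslant\beta''$ with $V^{\beta'+p}\cO\subseteq I^{a'}$. An element of $F_p\cap V^{\beta'}$ is then the sum of an element of $I^{a'}\tau^p$ and an element of $F_{p-1}\cap V^{\beta''}$. This proves the claim.

Fix such a $\beta'>\beta$. Put $Z:=V^\beta/V^{\beta'}$, and let $F_pZ$ be the image of $F_p\cap V^\beta$. It need not be compatible with the decomposition \eqref{eq:split}, but it induces $F_pM_\gamma$ on each graded piece of $V$. Hence the direct sum $\cC$ of the complements from Step 1 is a complement to $F_pZ$ in $Z$, away from the origin.

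View $m$ as a section of $Z$ by \eqref{eq:split}, and write $m=w+w'$ over $\Sigma^*$, with $w\in F_pZ$ and $w'\in\cC$. The components of $w$ and $w'$ in $M_\beta$ lie in $F_pM_\beta$ and in its complement, respectively. As $m\in F_pM_\beta$ over $\Sigma^*$, the component of $w$ is $m$.

By the claim, $w$ determines a section of $F_p/\mathcal N\cong(\cO/I^a)^b$ over $\Sigma^*$. This sheaf is Cohen--Macaulay of dimension $s\geqslant2$, so the section extends across $\0$. Lift it to a germ $\widetilde w\in F_p$. The image of $\widetilde w$ in $\cB/V^{>\beta}$ agrees with $m$ over $\Sigma^*$, and therefore everywhere, by Lemma~\ref{lem:top}. Thus $\widetilde w\in F_p\cap V^\beta$, and $m\in F_pM_\beta$.

\medskip
\noindent{\it Step 3. Conclusion.}

Let $j$ be maximal with $H_\alpha^j\neq0$, and let $x$ be a non-zero vector in $H^j_\alpha$. Consider the $\cD$-submodule $\cH\otimes x$ of $M_\alpha$. By \eqref{eq:tri},
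\[
F_pM_\alpha\cap(\cH\otimes x)=\cH_{p-j}\otimes x
\]
over $\Sigma^*$. This also holds at $\0$. One inclusion follows from Step 2, and the other holds because $\cH$ has no sections supported at $\0$.

A good filtration induces a good filtration on a coherent submodule. So $\cH_\bullet$ is a good filtration of $\cH$. Its graded module is a polynomial ring $\cO_\Sigma[\eta_1,\dots,\eta_c]$, on which the symbol of $\partial/\partial z_i$ acts as multiplication by $\sum_k(\partial g_k/\partial z_i)\eta_k$. Reducing modulo $\m$, we find that $\C[\eta_1,\dots,\eta_c]$ is finite over the subring generated by the linear forms $\sum_k(\partial g_k/\partial z_i)(\0)\,\eta_k$. These forms must then span all linear forms. So $dg_1,\dots,dg_c$ are independent at $\0$, and $\Sigma$ is smooth, a contradiction.
\end{proof}

When $\mu^\circ=1$, the free thickening $\cO/V^{\alpha+1}\cO$ is just $\cO_\Sigma$, and a different argument is required. It amounts to showing that the \L ojasiewicz exponent of $f$ is $1/2$, which is known to characterize Morse--Bott functions \cite{Fe}.

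\begin{prop}\label{prop:morse}
If $f$ is cohomologically constant and $\mu^\circ=1$, then $f$ is a quadratic form in suitable coordinates.
\end{prop}

\begin{proof}
All jumps of $V$ lie in $\alpha+\Z$, and for such $\beta$ the module $M_\beta$ is simple. So the nilpotent operator $\tau t-\beta$ vanishes on $M_\beta$. Suppose that $w\in F_0\cap V^\beta$ has top coefficient $h$. Then $(\tau t-\beta)w$ lies in $F_1\cap V^{\beta+1}$, and its coefficient of $\tau$ is $fh$. Thus $fV^\beta\cO\subseteq V^{\beta+2}\cO$, and so $f^k\in V^{\alpha+2k}\cO$ for all $k$.

Let $J$ be the Jacobian ideal. As $F$ is a good filtration, \eqref{eq:gr} gives a $k_0$ such that $V^{\alpha+k}\cO\subseteq J^{k-k_0}+V^\gamma\cO$ for all $k\geqslant k_0$ and all $\gamma$. We have $I^{(a)}\subseteq\m^a$ by the Zariski--Nagata theorem. So Lemma~\ref{lem:cofinal} and Krull's intersection theorem yield $V^{\alpha+k}\cO\subseteq J^{k-k_0}$. Hence $f^k\in J^{2k-k_0}$ for $k\gg0$.

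By the splitting lemma, $f=q(y)+f_1(z)$, where $q$ is a non-degenerate quadratic form and $f_1\in\m^3$. Suppose that $f_1\neq0$, and let $d\geqslant3$ be its order. On a generic line in $V(y)$, the function $f$ has order $d$ and the ideal $J$ has order $d-1$. So $kd\geqslant(2k-k_0)(d-1)$ for $k\gg0$. This gives $d\leqslant2$, a contradiction.
\end{proof}

We are now ready to assemble the proof.

\begin{thm}\label{thm:main}
Suppose that $f$ is cohomologically constant. Then $\Sigma$ is normal and Gorenstein, with rational singularities. We are in the trivial case if {\rm a)} $\Sigma$ is a complete intersection, or {\rm b)} $r-r_0\leqslant3$, or {\rm c)} $\mu^\circ=1$, or {\rm d)} $s\leqslant2$ or $c\leqslant4$. In particular, this is so if $f$ has multiplicity at least $3$ along $\Sigma$, or if $n+1\leqslant7$.
\end{thm}

\begin{proof}
The first assertion is contained in Proposition~\ref{prop:low}. By Remark~\ref{rem:smooth}, it remains to show that $\Sigma$ is smooth in each case. Cases a) and c) are Propositions~\ref{prop:ci} and~\ref{prop:morse}.

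Assume b). We first note that $r-r_0$ is even, by an observation which goes back to Navarro Aznar \cite{Na}. Let $p\in\Sigma$, and let $q$ be the quadratic part of $f$ at $p$. By A'Campo's formula \cite{AC}, the Lefschetz number of the square of the monodromy at $p$ is
\[
\chi(\{q=1\})=1-(-1)^{\operatorname{rank}q}.
\]
The monodromy is an automorphism of the constant sheaf $\PP$, so this number does not depend on $p$. Hence $r-r_0\leqslant2$.

Write $f=q(y)+f_1(z)$, with $q$ non-degenerate of rank $r_0$ and $f_1\in\m^3$. If $f_1=0$, we are done. Otherwise, $f_1$ has the same critical locus as $f$, and it is cohomologically constant by the Sebastiani--Thom isomorphism \cite{Mst}. Replacing $f$ by $f_1$, we may assume that $r\leqslant2$.

By Proposition~\ref{prop:low}, $\cO/V^{\alpha+1}\cO$ is a free thickening of the Gorenstein ring $\cO/I$. By Lemma~\ref{lem:hess}, $I/V^{\alpha+1}\cO$ requires at least $c-2$ generators. So $\Sigma$ is a complete intersection, by Proposition~\ref{prop:free}, and case a) applies.

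Assume d). If $s=1$, then $\Sigma$ is a normal curve. If $s=2$, then $\Sigma$ is smooth or has a rational double point; it is thus a complete intersection, and a) applies. Suppose that $c\leqslant4$. We have $r\leqslant c$, so either $r\leqslant3$ and b) applies, or $r=c$. In the latter case, $\mu^\circ=1$ and c) applies.

Finally, multiplicity at least $3$ along $\Sigma$ means that $r=0$, and $n+1\leqslant7$ implies d).
\end{proof}

L\^e and Massey end \cite{LM} by asking which perverse sheaves occur as vanishing cycles of the constant sheaf on affine space. The simplest candidates are the shifted constant sheaves on complete intersections, which are always perverse. None of them occurs unless its support is smooth.

\begin{cor}\label{cor:perv}
Let $Z\subseteq\U$ be an analytic set of dimension $s\geqslant1$ which is singular at $\0$. Suppose that $Z$ is a complete intersection, or has dimension at most $2$, or has codimension at most $4$, or fails to be Gorenstein with rational singularities. Then there is no $f$ with $\PP\cong\Q_Z[s]^m$ near $\0$, for any $m\geqslant1$.
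\end{cor}

\begin{proof}
The support of $\PP$ is $\Sigma$. So such an $f$ would be cohomologically constant with $\Sigma=Z$, contrary to Theorem~\ref{thm:main}.
\end{proof}

The next corollary is a higher-dimensional form, for right equivalence, of Conjecture B of \cite{B2}.

\begin{cor}\label{cor:topo}
Suppose that $f=g\circ\Phi$, where $\Phi$ is a germ of homeomorphism of $(\C^{n+1},\0)$ and $g$ is in the trivial case. If $f$ satisfies one of the conditions {\rm a)--d)}, then $f$ is in the trivial case. In particular, for $n+1\leqslant7$, being a $\mu$-constant family of isolated singularities is a topological property of a function germ.
\end{cor}

\begin{proof}
The homeomorphism $\Phi$ identifies the vanishing cycles of $f$ and $g$, and hence also their supports. So $f$ is cohomologically constant.
\end{proof}

\section{Comments, Questions, and Counterexamples}\label{sec:cqc}

For smooth critical loci, Theorem~\ref{thm:LM} needs only the cohomology of lowest degree. This suggests:

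\begin{ques}
In the Main Theorem, is it enough to assume that $\widetilde H^{n-s}(F_{f,p};\Q)$ is locally constant on $\Sigma$, at least when $\Sigma$ is a topological manifold?
\end{ques}

It is not, as the following example shows.

\begin{exm}
Let $q:=x^2+y^2+z^2+w^3$ and $f:=q^2$. Then $\Sigma=V(q)$ is a complete intersection with rational singularities. It is a topological manifold, since its link is a sphere. Each $F_{f,p}$ consists of two copies of $F_{q,p}$, so $\widetilde H^0$ is constant of rank one along $\Sigma$. But $\Sigma$ is singular. The failure of constancy appears only in $H^3(F_{f,\0})$, which has rank $4$.
\end{exm}

For curves, Conjecture C of \cite{B2} is phrased in terms of Euler characteristics alone. This suggests a second question.

\begin{ques}
If $\Sigma$ is irreducible, is it enough to assume that $\chi(F_{f,p})$ is constant on $\Sigma$?
\end{ques}

In higher dimensions, this fails as well.

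\begin{exm}
Let $f$ be the determinant on $3\times3$ matrices. Then $\Sigma$ is the singular variety of matrices of rank at most one, with $c=4$ and $\mu^\circ=1$. At a non-zero point of $\Sigma$, the Milnor fiber is homotopy-equivalent to $S^3$. At the origin, it is $SL_3(\C)$. The Euler characteristic is zero in both cases.
\end{exm}

Our final question is the one that we have not settled.

\begin{ques}\label{ques:open}
Is every cohomologically constant function in the trivial case?
\end{ques}

Theorem~\ref{thm:main} describes what a counterexample would look like. After splitting off a quadratic form, it would have multiplicity at least $3$ at the origin. At a generic point of $\Sigma$, its Hessian would have even rank $r$, with $4\leqslant r<c$. Its critical locus would be a Gorenstein rational homology manifold with rational singularities, not a complete intersection, with $s\geqslant3$ and $c\geqslant5$.

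The obstacle for our method is that the free thickening does not see the normal directions in which the Hessian is non-degenerate. Proposition~\ref{prop:morse} handles those directions only when there are no others. A proof that the rank of the Hessian is constant along $\Sigma$ would answer Question~\ref{ques:open} affirmatively.

\end{document}
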